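\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bP}{\overline{\Phi}}
\newcommand{\bo}{\overline{\omega}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\langle S\rangle}

\title{Optimal self-normalized Cram\'er type moderate deviations\\ for martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the worst possible logarithmic error in the normal approximation to the tail of a self-normalized martingale. The hypotheses are those of Fan and Shao (2023): a conditional moment bound of order $2+\rho$, and exponential concentration of the conditional variance. Our upper and lower bounds are both attained at every point of the moderate deviation range. For $n$ increments of comparable size, the Berry--Esseen rate $n^{-\rho(2-\rho)/8}$ becomes $n^{-\rho/2}$, with an unavoidable factor $\ln n$ when $\rho=1$. The extremal examples also show that a term is missing from the lower bound stated by Fan and Shao. Optimal results are obtained as well under second moments only and under a conditional Lyapunov condition. We apply them to Student's statistic and to branching processes in a random environment.

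\medskip\noindent
\textit{Keywords:} martingales; self-normalization; Cram\'er's moderate deviations; Berry--Esseen bounds; Student's statistic.

\noindent\textit{MSC:} Primary 60G42, 60F10; Secondary 60F05, 60J80.
\end{abstract}

\section{Introduction}

Consider centered random variables $X_1,\dots,X_n$, and put
\[
S_n=\sum_{i=1}^nX_i,\qquad [S]_n=\sum_{i=1}^nX_i^2,\qquad W_n=S_n\big/\sqrt{[S]_n},
\]
with $0/0=0$. For independent and identically distributed (i.i.d.) variables with an exponential moment, Cram\'er \cite{Cr38} estimated the ratio between the tail of the standardized sum and the normal tail $\bP=1-\Phi$. Shao \cite{S99} found that polynomial moments are enough for the self-normalized sum. Write
\[
\Lambda(x)=\ln\frac{\PP(W_n\ge x)}{1-\Phi(x)},\qquad x\ge0 .
\]
In the i.i.d.\ case with $\EE|X_1|^{2+\rho}<\infty$, $\rho\in(0,1]$, the theorem of Jing, Shao and Wang \cite{JSW03} gives
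\begin{equation}\label{jsw}
|\Lambda(x)|=O\big((1+x)^{2+\rho}n^{-\rho/2}\big),\qquad 0\le x=o(\sqrt n).
\end{equation}

The martingale case was first treated by Fan, Grama, Liu and Shao \cite{FGLS19}. Suppose that the ratio of the conditional moments of orders $2+\rho$ and $2$ is at most $\gamma^\rho$, and that the conditional variance $\cS_n$ is almost surely within $\delta^2$ of $1$. They proved a lower bound for $\Lambda$ whose dependence on $\gamma$ is analogous to \eqref{jsw}. Their upper bound has an additional term, of order $\gamma^{\rho(2-\rho)/4}$ for bounded $x$. Fan and Shao \cite{FS23} then allowed $\delta^{-2}|\cS_n-1|$ to have an exponential tail. Their Theorem 2.1 asserts that
\begin{equation}\label{fs}
|\Lambda(x)|\le C\Big(x^{2+\rho}\gamma^\rho+x^2\delta+(1+x)\Big(\frac{\gamma^{\rho(2-\rho)/4}}{1+x^{\rho(2+\rho)/4}}+\delta|\ln\delta|\Big)\Big)
\end{equation}
for $0\le x=o(\min\{\gamma^{-1},\delta^{-1}\})$. We know of no later improvement. Recent work on related questions includes that of Jirak \cite{J26} on block-studentized sums of weakly dependent stationary sequences, and that of Fang, Koike and Su \cite{FKS26} on standardized multivariate martingales.

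When $\rho=1$ and $\gamma,\delta\asymp n^{-1/2}$, the right side of \eqref{fs} at $x=0$ is of order $n^{-1/8}$, against $n^{-1/2}$ in \eqref{jsw}. The purpose of this paper is to find the true order. Put
\begin{equation}\label{RD}
R=(1+x)^{2+\rho}\gamma^\rho+\one_{\{\rho=1\}}(1+x)\gamma|\ln\gamma|,
\qquad D=(1+x)\,\delta\sqrt{x^2+|\ln\delta|}.
\end{equation}
Under the hypotheses of \cite{FS23}, and for $(1+x)(\gamma+\delta)\le c$, we prove that
\begin{equation}\label{main}
-C\big(R+D+D^2\big)\le\Lambda(x)\le C\big(R+\ln(1+D)\big).
\end{equation}
We also prove that both sides are attained, up to constants, for every such triple $(x,\gamma,\delta)$.

Thus the term containing $\gamma^{\rho(2-\rho)/4}$ can be dropped, and $\delta|\ln\delta|$ can be replaced by $\delta\sqrt{|\ln\delta|}$. For $x\gg\delta^{-1/2}$ the two sides behave differently. In the upper bound, $x^2\delta$ can be replaced by its logarithm. In the lower bound it must be replaced by its square, so that \eqref{fs} does not hold as stated in this part of the range; see Remark \ref{rem:false}.

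The proof uses a conjugate measure, as in Grama and Haeusler \cite{GH00} and \cite{FGLS19}. The density in \cite{FGLS19} corresponds to replacing $\sqrt{[S]_n}$ by its tangent line at $1$, and we keep this choice for the lower bound. Absorbing the linear part of the denominator into the sum is also the device used in \cite{J26}. For the upper bound we follow instead the nonlinear process $S_k-x\sqrt{1+[S]_k-\cS_k}$, suitably localized. The curvature of the square root then contributes only a predictable drift, which has a deterministic bound of the right order. Under the new measure we apply a variant of Bolthausen's version \cite{B82} of Lindeberg's method. Our extremal examples develop the idea, due to Bolthausen \cite{B82} and Mourrat \cite{M13}, of altering the increments when the martingale is near the threshold.

Section \ref{sec:main} contains the main results and Section \ref{sec:app} the applications. Four lemmas are proved in Section \ref{sec:lem}. The bounds are established in Section \ref{sec:bounds}, their optimality in Section \ref{sec:opt}, and the result on branching processes in Section \ref{sec:bpre}.

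The letters $c,C$ stand for positive constants that may change at each occurrence, and $a\asymp b$ means $ca\le b\le Ca$. We write $Z$ for a standard normal variable, $\phi$ for its density, and always $w=1+x$.

\section{Main results}\label{sec:main}

Let $(X_i,\F_i)_{1\le i\le n}$ be square integrable martingale differences. Write
\[
\EE_{i-1}=\EE[\,\cdot\,|\F_{i-1}],\qquad \sigma_i^2=\EE_{i-1}X_i^2,\qquad \cS_k=\sum_{i\le k}\sigma_i^2 .
\]
Since $W_n$ is scale invariant, we take the normalizing constant $B_n$ of \cite{FS23} to be $1$. For $\rho\in(0,1]$, $c_0\ge1$ and $\gamma,\delta\in(0,\frac14]$, the two conditions of that paper read as follows.
\begin{description}
\item[(A1)] $\PP(|\cS_n-1|\ge u)\le c_0\exp\{-u\delta^{-2}\}$ for all $u>0$.
\item[(A2)] $\EE_{i-1}|X_i|^{2+\rho}\le\gamma^\rho\sigma_i^2$ a.s.\ for all $i$.
\end{description}

\begin{theorem}\label{th:main}
Assume (A1) and (A2). There are constants $c,C$, depending only on $\rho$ and $c_0$, such that \eqref{main} holds for all $x\ge0$ with
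\begin{equation}\label{range}
(1+x)(\gamma+\delta)\le c .
\end{equation}
The same is true with $-W_n$ in place of $W_n$.
\end{theorem}

\begin{theorem}\label{th:opt}
There is a constant $c$, depending only on $\rho$, with the following property. For every $(x,\gamma,\delta)$ satisfying \eqref{range}, there are two finite sequences of martingale differences that satisfy (A1) with $c_0=1$ and (A2), and for which, respectively,
\[
\Lambda(x)\ge c\big(R+\ln(1+D)\big)\qquad\text{and}\qquad \Lambda(x)\le-c\big(R+D+D^2\big).
\]
\end{theorem}

These sequences and their lengths depend on $x,\gamma,\delta$. At the right end of \eqref{range}, $R+D^2$ is of order $x^2$, the order of $|\ln\bP(x)|$ itself. So the range extends to the point where the normal approximation fails even on the logarithmic scale. The two theorems also show that, within this range and as $\gamma,\delta\to0$, the relation $\PP(W_n\ge x)\sim\bP(x)$ holds uniformly over the class if and only if $x=o(\min\{\gamma^{-\rho/(2+\rho)},\delta^{-1/2}\})$.

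\begin{corollary}\label{cor:be}
Under (A1) and (A2),
\[
\sup_{x\in\mathbf R}|\PP(W_n\le x)-\Phi(x)|\le C\Big(\gamma^\rho+\one_{\{\rho=1\}}\gamma|\ln\gamma|+\delta\sqrt{|\ln\delta|}\Big),
\]
and this order cannot be improved.
\end{corollary}

\begin{proof}
Let $\alpha$ be the expression in parentheses, which we may assume to be small. For $w\le\alpha^{-1/3}$, Theorem \ref{th:main} gives $|\PP(\pm W_n\ge x)-\bP(x)|\le Cw^3\alpha\bP(x)\le C\alpha$. For larger $x$, all the tails are at most $C\bP(\alpha^{-1/3}-1)\le C\alpha$ by monotonicity. Optimality is the case $x=0$ of Theorem \ref{th:opt}.
\end{proof}

The dependence on $\gamma$ is the one found by Fan \cite{F19} for standardized martingales. The need for a logarithm when $\rho=1$ goes back to \cite{B82}.

\begin{remark}\label{rem:false}
Take $x=\delta^{-3/4}$ and $\gamma=e^{-1/\delta}$, and let $\delta\to0$. The right side of \eqref{fs} is $O(\delta^{-1/2})$, whereas Theorem \ref{th:opt} gives martingales with $\Lambda(x)\le-c\delta^{-1}$. Hence \eqref{fs} is false in this regime. The example is a simple random walk that runs slightly longer if it ends above the threshold (Step 4 of Section \ref{sec:opt}). The tail equivalence stated in \cite[Theorem 2.1]{FS23} is correct, and follows from Theorem \ref{th:main}.
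\end{remark}

Moments of order greater than $2$ are not essential. In analogy with the truncated moments of \cite{JSW03}, put
\[
\chi_s(u)=u^2\min\{1,|u|/s\},\qquad \ell_i(s)=\EE_{i-1}\chi_s(X_i),\qquad s>0,
\]
computed from a regular conditional distribution. Call $\omega:(0,\infty)\to[0,1]$ a \emph{modulus} if $\omega(s)$ is nonincreasing and $s\omega(s)$ is nondecreasing. The ratio $\ell_i(s)/\sigma_i^2$ always has these properties. Set
\[
\bo=\int_0^1\omega(s)\,ds,\qquad R_\omega=w^2\omega(1/w)+w\,\bo .
\]
We consider two substitutes for (A2).
\begin{description}
\item[(A3)] For some modulus $\omega$, a.s.\ $\ell_i(s)\le\omega(s)\sigma_i^2$ for all $i$ and all $s>0$.
\item[(A4)] For some $\kappa>0$, a.s.\ $\sum_{i}\EE_{i-1}|X_i|^{2+\rho}\le\kappa^{2+\rho}$.
\end{description}

\begin{theorem}\label{th:ext}
Theorems \ref{th:main} and \ref{th:opt} remain true after either of the following changes.
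\begin{enumerate}
\item[(i)] Replace (A2) by (A3), $R$ by $R_\omega$, and \eqref{range} by $\omega(1/w)+w\delta\le c$. For Theorem \ref{th:opt}, assume also that $\omega=1$ near $0$. The constants do not depend on $\omega$.
\item[(ii)] Replace (A2) by (A4), $R$ by $w\kappa$, and \eqref{range} by $w(\kappa+\delta)\le c$.
\end{enumerate}
\end{theorem}

If the bound in (A4) is written as $\varepsilon^\rho$, part (ii) gives tail equivalence under the restriction $x=o(\varepsilon^{-\rho/(2+\rho)})$, the same as for independent variables in \cite{JSW03}. The corresponding restriction in \cite[Corollary 2.1]{FGLS19} is $x=o(\varepsilon^{-\rho/(3+\rho)})$.

All our bounds follow from the next theorem, which assumes nothing beyond square integrability.

\begin{theorem}\label{th:gen}
There are absolute constants $c,C$ with the following property. Let $\omega$ be a modulus, and let $x\ge0$, $\kappa>0$, $h\ge0$ satisfy
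\begin{equation}\label{small}
\omega(1/w)+w\kappa+h\le c .
\end{equation}
Put $e_i=\sup_{s\ge\kappa}(\ell_i(s)-\omega(s)\sigma_i^2)^+$ and $G=\{|\cS_n-1|\le h^2,\ \sum_ie_i\le\kappa^2\}$. Then
\begin{align}
\PP(\{W_n\ge x\}\cap G)&\le\bP(x)\,(1+wh)^C\exp\{C(R_\omega+w\kappa)\},\label{genup}\\
\PP(W_n\ge x)+\PP(G^c)&\ge\bP(x)\exp\{-C(R_\omega+w\kappa+wh+w^2h^2)\}.\label{genlow}
\end{align}
\end{theorem}

\begin{remark}
If the tail in (A1) is replaced by $c_0\exp\{-u^2\delta^{-2}\}$, the proof of Theorem \ref{th:main} gives \eqref{main} with $D=w\,\delta^{1/2}(x^2+|\ln\delta|)^{1/4}$. The power $\delta^{1/2}$ is necessary: take $x=0$ and $h^2=\delta$ in Step 3 of Section \ref{sec:opt}. The term $\delta|\ln\delta|$ in \cite[Remark 2.1]{FS23} is therefore too small.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Student's $t$-statistic}

Let $T_n$ be Student's statistic of $X_1,\dots,X_n$. If the sample variance vanishes, let it be $+\infty$, $-\infty$ or $0$ according to the sign of $S_n$.

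\begin{corollary}\label{cor:t}
Theorem \ref{th:main} holds with $T_n$ in place of $W_n$.
\end{corollary}

\begin{proof}
By (A2) and Jensen's inequality, $\sigma_i\le\gamma$. By (A1), $\cS_n\ge1/2$ with positive probability. Hence $1/n\le2\gamma^2$. We use the classical identity $\{T_n\ge x\}=\{W_n\ge x_n\}$, where $x_n=x\sqrt{n/(n+x^2-1)}$. In the range \eqref{range} we have $x_n\asymp x$ and $|x_n-x|\le Cw^3/n$. By \eqref{gauss} below, $|\ln(\bP(x_n)/\bP(x))|\le Cw^4\gamma^2\le CR$. Now apply Theorem \ref{th:main} at $x_n$.
\end{proof}

\subsection{Branching processes in a random environment}

Let $(Z_k)_{k\ge0}$, with $Z_0=1$, be a branching process in an i.i.d.\ environment. Thus each generation draws an offspring law at random, and its members reproduce independently according to that law. Let $m_0$ be the mean of the first such law and let $m=\EE Z_1$. As in \cite{FS23}, denote by $N_{n_0,n}$ Student's statistic of the variables $Z_{k+1}/Z_k-m$, $n_0\le k<n_0+n$.

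\begin{theorem}\label{th:bpre}
Assume that $Z_1\ge1$ a.s., $\operatorname{Var}(m_0)>0$ and $\EE Z_1^{2+\rho}<\infty$. There are constants $c,C$, not depending on $n_0$, $n$ or $x$, such that for $x\ge0$ with $1+x\le c\sqrt n$,
\[
\bigg|\ln\frac{\PP(\pm N_{n_0,n}\ge x)}{1-\Phi(x)}\bigg|\le C\bigg(\frac{(1+x)^{2+\rho}}{n^{\rho/2}}+\one_{\{\rho=1\}}\frac{(1+x)\ln n}{\sqrt n}\bigg).
\]
\end{theorem}

In \cite[Theorem 3.3]{FS23} the range is $x=o(\sqrt{n/\ln n})$, and the error for bounded $x$ is $O(n^{-\rho(2-\rho)/8})$. We do not claim that the logarithm is needed in this particular model.

\section{Preliminary lemmas}\label{sec:lem}

The function $H=\phi/\bP$ is increasing. It satisfies $H(u)\ge(1+u)/2$ for all $u$, and $H(u)\le1+u$ for $u\ge0$. Hence $\bP(x)\asymp\phi(x)/w$ and, for $x,d\ge0$,
\begin{equation}\label{gauss}
e^{-(w+d)d}\le\frac{\bP(x+d)}{\bP(x)}\le e^{-wd/2},\qquad
e^{wd/4}\,\one_{\{d\le w/2\}}\le\frac{\bP(x-d)}{\bP(x)}\le e^{wd}.
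\end{equation}
If $Y$ is at Kolmogorov distance $\Delta$ from $Z$ and $f$ has total variation $\|f\|_{TV}$, integration by parts gives
\begin{equation}\label{tv}
|\EE f(Y)-\EE f(Z)|\le\Delta\|f\|_{TV}.
\end{equation}

In this section we assume \eqref{small}, with $c$ a small absolute constant, and the following condition.
\begin{description}
\item[(H)] Almost surely $|\cS_n-1|\le h^2$, and there are random variables $e_i\ge0$ with $\sum_ie_i\le\kappa^2$ and $\ell_i(s)\le\omega(s)\sigma_i^2+e_i$ for all $s\ge\kappa$.
\end{description}
We use the notation
\[
\ell_i=\ell_i(1/w),\qquad L=2\omega(1/w)+\kappa^2,\qquad \beta=\bo+\omega(1/w)+\kappa+h,\qquad b=w(L+h^2).
\]
Then $\sum_i\ell_i\le L$. On $(0,1]$ we have $\omega(s)\le\min\{1,\omega(1)/s\}$, so $\bo\le2\sqrt{\omega(1)}$. Thus $L$, $\beta$ and $b/w$ are small when $c$ is. We often use $\chi_s(u+v)\le8(\chi_s(u)+\chi_s(v))$ and $\chi_s(au)\le\max\{1,|a|^3\}\chi_s(u)$.

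\begin{lemma}\label{lem:sigma}
For all $i$ and $s>0$,
\[
\chi_s(\sigma_i)\le3\ell_i(s),\qquad w\sigma_i\le2,\qquad \sigma_i\le4\beta,\qquad w\sigma_i^3\le6\ell_i\le6\sigma_i^2 .
\]
\end{lemma}

\begin{proof}
Since $\EE_{i-1}[X_i^2;|X_i|>\sigma_i/2]\ge\frac34\sigma_i^2$, we have $\ell_i(s)\ge\frac34\sigma_i^2\min\{1,\sigma_i/(2s)\}$. This gives the first claim. The next two are clear if $\sigma_i\le2\kappa$. Otherwise (H) with $s=\sigma_i/2$ yields $\frac34\le\omega(\sigma_i/2)+\frac14$. As $\omega(1/w)<\frac12$, this forces $\sigma_i/2<1/w$, and then $\bo\ge\sigma_i/4$. Finally, $w\sigma_i^3\le2\chi_{1/w}(\sigma_i)$.
\end{proof}

In the next lemma, time is measured by $\cS$ and not by the conditional variance of the new martingale. Because of this, the discrepancy between the two variances enters the bound linearly, without a square root.

\begin{lemma}\label{lem:be}
Let $\QQ$ be a probability equivalent to $\PP$. Let $(y_i,\F_i)$ be martingale differences under $\QQ$ such that, for a constant $A$ and all $i$ and $s$,
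\[
|\EE^{\QQ}_{i-1}y_i^2-\sigma_i^2|\le A\ell_i,\qquad \EE^{\QQ}_{i-1}\chi_s(y_i)\le A\ell_i(s).
\]
Then $Y_k=\sum_{i\le k}y_i$ satisfies $\Delta:=\sup_y|\QQ(Y_n\le y)-\Phi(y)|\le C\beta$, where $C$ depends only on $A$.
\end{lemma}

\begin{proof}
Expectations in this proof are taken under $\QQ$. Let $\psi(z)=(1+z^2)^{-1}$. By \eqref{tv},
\begin{equation}\label{conc}
\EE\,\psi\big((y-Y_n)/r\big)\le2r+2\Delta,\qquad y\in\mathbf R,\ r>0.
\end{equation}
Fix $\varepsilon\in[\beta,1]$ and put $t_k=1+2\varepsilon^2-\cS_k$. This sequence is predictable and nonincreasing, with $t_0\le3$ and $\varepsilon^2\le t_n\le3\varepsilon^2$. By Lemma \ref{lem:sigma}, $t_{k-1}\le17t_k$. Fix $y$ and put $F_k=\Phi((y-Y_k)/\sqrt{t_k})$.

For all real $z$ and $a$,
\begin{equation}\label{taylor}
\big|\Phi(z+a)-\Phi(z)-a\Phi'(z)-\tfrac12a^2\Phi''(z)\big|\le C\chi_1(a)\psi(z).
\end{equation}
Indeed, if $|a|\le\max\{1,|z|/2\}$, then $|\Phi''|+|\Phi'''|\le C\psi(z)$ between $z$ and $z+a$. Otherwise $|a|>1$ and $1\le5a^2\psi(z)$, and each term can be bounded separately.

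If $y_k$ in $F_k$ is replaced by $\sigma_kZ$, with $Z$ independent of everything else, the conditional expectation becomes $F_{k-1}$. Apply \eqref{taylor} to both increments, and use the hypotheses and Lemma \ref{lem:sigma}. This gives
\[
|\EE_{k-1}F_k-F_{k-1}|\le C\,\frac{\ell_k(\sqrt{t_k})+\ell_k}{t_k}\,\psi\Big(\frac{y-Y_{k-1}}{\sqrt{t_k}}\Big).
\]
Next, $\EE_{k-1}(Y_n-Y_{k-1})^2\le(1+A)t_{k-1}\le Ct_k$. Jensen's inequality for $u\mapsto1/u$ therefore gives
\[
\psi\big((y-Y_{k-1})/\sqrt{t_k}\big)\le C\,\EE_{k-1}\psi\big((y-Y_n)/\sqrt{t_k}\big).
\]
Consequently
\[
|\EE F_n-F_0|\le C\,\EE\sum_{k=1}^n\frac{\ell_k(\sqrt{t_k})+\ell_k}{t_k}\,\psi\Big(\frac{y-Y_n}{\sqrt{t_k}}\Big).
\]
Let $r_j=2^j\varepsilon$, for those $j\ge0$ with $r_j\le2$, and group together the indices $k$ with $r_j^2\le t_k<4r_j^2$. The sum of $\sigma_k^2$ over one group is at most $68r_j^2$. By (H) and \eqref{conc},
\begin{equation}\label{lind}
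|\EE F_n-F_0|\le C\sum_j\Big(\omega(r_j)+\omega(1/w)+\frac{\kappa^2}{r_j^2}\Big)\,r_j\Big(1+\frac\Delta\varepsilon\Big)\le C\beta\Big(1+\frac\Delta\varepsilon\Big).
\end{equation}
Here we used $\sum_jr_j\omega(r_j)\le2\int_0^2\omega\le4\bo$ and $\sum_j\kappa^2/r_j\le2\kappa$.

It remains to remove the smoothing. Since $\bP(z)\le1/(2z^2)$ for $z>0$, we have for all $u$ and all $0<t\le3\varepsilon^2$
\[
\Phi\Big(\frac{y-5\varepsilon-u}{\sqrt t}\Big)-\frac3{50}\psi\Big(\frac{y-u}{5\varepsilon}\Big)\le\one_{\{u\le y\}}\le\Phi\Big(\frac{y+5\varepsilon-u}{\sqrt t}\Big)+\frac3{50}\psi\Big(\frac{y-u}{5\varepsilon}\Big).
\]
Take $u=Y_n$ and $t=t_n$. Use \eqref{conc}, the bound \eqref{lind} at $y\pm5\varepsilon$, and $|F_0-\Phi(y)|\le C\varepsilon^2$. We obtain
\[
\Delta\le C\varepsilon+\tfrac3{25}\Delta+C'\beta(1+\Delta/\varepsilon),
\]
with $C'\ge1$ independent of $\varepsilon$. Choose $\varepsilon=2C'\beta$. If this number exceeds $1$, the lemma is trivial.
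\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:tilt}
Let $g\in C^1(\mathbf R)$ satisfy $g(1)=1$, $0<a_0\le g'\le1$ and $|g'(u)-g'(v)|\le2|u-v|$. For each $\lambda\in[0,2w]$ there are a probability $\QQ$ equivalent to $\PP$ and a random variable $Y$ such that
\begin{gather*}
\sup_y|\QQ(Y\le y)-\Phi(y)|\le C_1\beta,\qquad \big|S_n-\lambda g([S]_n)-Y\big|\le C_1b,\\
\Big|\ln\frac{d\PP}{d\QQ}+\lambda Y+\frac{\lambda^2}2\Big|\le C_1wb ,
\end{gather*}
where $C_1$ depends only on $a_0$.
\end{lemma}

\begin{proof}
Put
\[
U_k=1+[S]_k-\cS_k,\qquad d_i=g(U_i)-g(U_{i-1}),\qquad \eta_i=X_i-\lambda d_i .
\]
Fix $i$ and drop it from the notation. Let $v=|X|+\sigma$ and $\chi=\chi_{1/w}(v)$. By Lemma \ref{lem:sigma}, $\EE_{i-1}\chi_s(v)\le C\ell(s)$ for all $s$. The assumptions on $g$ give
\[
|d|\le v^2,\qquad d\ge a_0X^2-\sigma^2,\qquad |d-g'(U_{i-1})(X^2-\sigma^2)|\le\min\{v^2,v^4\}\le\chi .
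\]
Since $\lambda\sigma\le4$, it follows that
\begin{equation}\label{drift}
\lambda\eta\le\frac1{4a_0}+16,\qquad |\EE_{i-1}\eta|\le C\lambda\ell .
\end{equation}
We claim that, pointwise,
\begin{equation}\label{point}
\begin{aligned}
e^{\lambda\eta}&=1+\lambda\eta+\tfrac12\lambda^2X^2+O(\lambda^2\chi),&\qquad \eta e^{\lambda\eta}&=\eta+\lambda X^2+O(\lambda\chi),\\
\eta^2e^{\lambda\eta}&=X^2+O(\chi),& \chi_s(\eta)e^{\lambda\eta}&\le C\chi_s(v).
\end{aligned}
\end{equation}
If $\lambda v\le1$, then $|\eta-X|\le\lambda v^2\le v$ and $\lambda v^3\le2\chi$, and Taylor's formula proves \eqref{point}. If $\lambda v>1$, then $v^2\le2\chi$ and $|\eta|\le2\lambda v^2$. Moreover, \eqref{drift} gives $|\eta|^pe^{\lambda\eta}\le C\lambda^{-p}\le Cv^p$ for $0\le p\le3$. In this case \eqref{point} follows by bounding each term separately.

Let $\nu_i=\EE_{i-1}e^{\lambda\eta_i}$, and define $\QQ$ by $d\QQ/d\PP=\prod_i e^{\lambda\eta_i}/\nu_i$. By Lemma \ref{lem:sigma}, $w^2\ell\le w^2\sigma^2\le4$ and $w^2\sigma^4\le12\ell$. Jensen's inequality and \eqref{drift} give $\nu\ge c$. By \eqref{drift} and \eqref{point},
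\[
\nu=1+\tfrac12\lambda^2\sigma^2+O(w^2\ell)=1+O(w^2\sigma^2).
\]
The same estimates then yield
\begin{equation}\label{mom}
\begin{aligned}
\ln\nu&=\tfrac12\lambda^2\sigma^2+O(w^2\ell),&\qquad \EE^{\QQ}_{i-1}\eta&=\lambda\sigma^2+O(w\ell),\\
\EE^{\QQ}_{i-1}\eta^2&=\sigma^2+O(\ell),& \EE^{\QQ}_{i-1}\chi_s(\eta)&\le C\ell(s).
\end{aligned}
\end{equation}
In particular, $(\EE^{\QQ}_{i-1}\eta)^2\le Cw^2\sigma^4\le C\ell\le C\sigma^2$. So the variables $y_i=\eta_i-\EE^{\QQ}_{i-1}\eta_i$ satisfy the hypotheses of Lemma \ref{lem:be}, and $Y=\sum_iy_i$ has the first required property. Summing \eqref{mom} over $i$, we get
\[
S_n-\lambda g(U_n)+\lambda=\sum_i\eta_i=Y+\lambda+O(b),\qquad \sum_i\ln\nu_i=\frac{\lambda^2}2+O(wb).
\]
Since $|g(U_n)-g([S]_n)|\le h^2$, the other two properties follow.
\end{proof}

\begin{lemma}\label{lem:tail}
There is an absolute constant $K_0>1$ such that
\[
\PP\big([S]_n<\tfrac14\big)+\PP\big(W_n\ge x,\ [S]_n>K_0\big)\le CLe^{-x^2}.
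\]
\end{lemma}

\begin{proof}
Let $\theta=w^2/(4L)^2$. We may assume $L\le1/16$, so that $\ell_i(\theta^{-1/2})\le\ell_i/(4L)$. The inequality $e^{-u}\le1-u+u\min\{1,\sqrt u\}$, $u\ge0$, gives
\[
\EE_{i-1}e^{-\theta X_i^2}\le\exp\{-\theta\sigma_i^2+\theta\ell_i/(4L)\}.
\]
Since $\cS_n\ge3/4$ and $\sum_i\ell_i\le L$, the corresponding supermartingale shows that $\EE e^{-\theta[S]_n}\le e^{-\theta/2}$. Hence $\PP([S]_n<1/4)\le e^{-\theta/4}\le CLe^{-x^2}$.

For $j\ge4$ let $A_j=\{W_n\ge x,\ 4^j<[S]_n\le4^{j+1}\}$. Put $\lambda=2^{1-j}x$ and $\zeta_i=\lambda X_i-\lambda^2X_i^2/8$, so that $\zeta_i\le2$. On $A_j$, the number $r=2^{1-j}\sqrt{[S]_n}$ lies in $(2,4]$, and
\[
\sum_i\zeta_i\ge x^2(r-r^2/8)\ge\tfrac32x^2 .
\]
By Jensen's inequality and $e^{u-u^2/8}\le1+u+Cu^2$, the normalizers $\nu_i=\EE_{i-1}e^{\zeta_i}$ lie between $e^{-1/2}$ and $\exp\{C\lambda^2\sigma_i^2\}$. Define $d\QQ/d\PP=\prod_ie^{\zeta_i}/\nu_i$. Each factor is at most $13$. For $j\ge j_0$, an absolute constant, we have $\prod_i\nu_i\le e^{x^2/2}$, and therefore
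\[
\PP(A_j)\le e^{-x^2}\QQ([S]_n>4^j).
\]
Under $\QQ$, the sum $\sum_iX_i^2\one_{\{|X_i|>1\}}$ has mean at most $13L$. The sum $\sum_iX_i^2\one_{\{|X_i|\le1\}}$ has compensator at most $26$, and its martingale part has variance at most $13L$. The inequalities of Markov and Chebyshev give $\QQ([S]_n>4^j)\le CL4^{-j}$. Sum over $j\ge j_0$ and take $K_0=4^{j_0}$.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:gen}}\label{sec:bounds}

\begin{proposition}\label{prop}
Under (H) and \eqref{small}, $|\Lambda(x)|\le C(R_\omega+w\kappa+wh+w^2h^2)$, where $C$ is absolute.
\end{proposition}

\begin{proof}
As $w\kappa\le1$, it suffices to show that $|\Lambda(x)|\le Cw(b+\beta)$.

\emph{Upper bound.} Let $g(u)=\sqrt u$ on $[1/4,K_0]$, and extend $g$ to $\mathbf R$ by its tangent lines at the two endpoints. Apply Lemma \ref{lem:tilt} with $\lambda=x$. The function $y\mapsto e^{-xy}\one_{\{y\ge-C_1b\}}$ has total variation at most $2e^{C_1xb}$, and its mean under the normal law is $e^{x^2/2}\bP(x-C_1b)$. By \eqref{tv} and \eqref{gauss},
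\begin{align*}
\PP\big(S_n\ge xg([S]_n)\big)&\le e^{-x^2/2+C_1wb}\,\EE^{\QQ}\big[e^{-xY};Y\ge-C_1b\big]\\
&\le e^{Cwb}\big(\bP(x-C_1b)+C\beta e^{-x^2/2}\big)\le\bP(x)\,e^{Cw(b+\beta)}.
\end{align*}
By Lemma \ref{lem:tail}, $\PP(W_n\ge x)$ exceeds the left side by at most $CL\bP(x)$, and $L\le wb$.

\emph{Lower bound.} Let $g(u)=(1+u)/2$, so that $g(u)\ge\max\{\sqrt u,1/2\}$ for $u\ge0$. Apply Lemma \ref{lem:tilt} with $\lambda=x+2C_1b$, which is at most $2w$ when $c$ is small. If $Y\ge0$, then
\[
S_n-xg([S]_n)\ge-C_1b+(\lambda-x)/2=0,
\]
and so $W_n\ge x$. Thus
\[
\PP(W_n\ge x)\ge e^{-\lambda^2/2-C_1wb}\,I,\qquad I=\EE^{\QQ}\big[e^{-\lambda Y};Y\ge0\big].
\]
Put $p=e^{\lambda^2/2}\bP(\lambda)\asymp1/w$ and $\beta'=C_1\beta$. We may assume $\beta'\le1/20$. If $4\beta'\le p$, then \eqref{tv} gives $I\ge p-2\beta'\ge pe^{-Cw\beta}$. If $4\beta'>p$, then $w\beta$ is bounded below by an absolute constant, and
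\[
I\ge e^{-20\lambda\beta'}\QQ(0<Y\le20\beta')\ge e^{-40w\beta'}(20\phi(1)-2)\beta'\ge\frac p2\,e^{-40w\beta'}\ge pe^{-Cw\beta}.
\]
Finally, $\bP(\lambda)\ge\bP(x)e^{-Cwb}$ by \eqref{gauss}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th:gen}.}
We stop and then prolong the martingale, a standard device (see, e.g., \cite{B82}). Let
\[
X_i'=X_i\one_{\{\cS_i\le1+h^2,\ e_1+\dots+e_i\le\kappa^2\}} .
\]
The indicators are predictable and nonincreasing in $i$. Append $m$ further steps
\[
\epsilon_j\sqrt{(1-h^2-\langle S'\rangle_n)^+/m},\qquad 1\le j\le m,
\]
where the $\epsilon_j$ are independent random signs. For $s\ge\kappa$, each new step has $\ell(s)\le m^{-3/2}/\kappa$. So for large $m$ the new sequence satisfies (H) with $2\kappa$ in place of $\kappa$. On $G$, its self-normalized sum equals $W_n$. Proposition \ref{prop} now gives \eqref{genlow}, and it gives \eqref{genup} when $wh\le1$.

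Suppose that $wh>1$. Cover $[1-h^2,1+h^2]$ by at most $5w^2h^2$ intervals of length $1/(2w^2)$ whose centers $a^2$ lie in that interval. For each of them, apply the case already proved to the variables $X_i/a$, with the modulus $s\mapsto\omega(as)\le2\omega(s)$ and with $\kappa/a$ and $1/w$ in place of $\kappa$ and $h$. This is permitted after decreasing $c$, since $1/w<h$. Summing, we get
\[
\PP(\{W_n\ge x\}\cap G)\le Cw^2h^2\,\bP(x)\,e^{C(R_\omega+w\kappa)},
\]
which implies \eqref{genup}. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{th:main} and of the bounds in Theorem \ref{th:ext}.}
Under (A3), all $e_i$ vanish for every $\kappa>0$, and we let $\kappa\to0$ in Theorem \ref{th:gen}. Under (A4) we take $\omega=0$. Then $e_i=\ell_i(\kappa)\le\kappa^{-\rho}\EE_{i-1}|X_i|^{2+\rho}$, so $\sum_ie_i\le\kappa^2$. Condition (A2) implies (A3) with
\begin{equation}\label{power}
\omega(s)=\min\{1,(\gamma/s)^\rho\}.
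\end{equation}
For this modulus, $\omega(1/w)=(w\gamma)^\rho$. Also $\bo\asymp\gamma^\rho$ if $\rho<1$, and $\bo\asymp\gamma|\ln\gamma|$ if $\rho=1$. Hence $R_\omega\asymp R$.

In each case take $h=\delta\sqrt{x^2+|\ln\delta|}$, so that $wh=D$. By (A1), $\PP(G^c)\le c_0\delta e^{-x^2}$. If $c$ is small, the right side of \eqref{genlow} is at least $\bP(x)e^{-w^2/8}$, which is bounded below by an absolute multiple of $e^{-x^2}$. So $\PP(G^c)$ is at most $C\delta$ times the right side of \eqref{genlow}, and likewise for \eqref{genup}. It therefore changes the bounds for $\Lambda(x)$ by $O(\delta)$, and $\delta\le D$. For $-W_n$, replace $X_i$ by $-X_i$. \qed

\section{Proof of Theorem \ref{th:opt}}\label{sec:opt}

We prove the optimality statements of Theorem \ref{th:ext} at the same time. Let $\omega$ be a modulus with $\omega(s_0)=1$ for some $s_0>0$. For Theorem \ref{th:opt}, it is the modulus \eqref{power}. Write $\omega_*=\omega(1/w)$. It suffices to attain each term of each bound by a separate example.

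\medskip\noindent\textbf{Building blocks.}
We describe the examples through the limit $(M,V)$ of the pair $(S,[S])$. A \emph{block} of length $T$, with jump size $a$ and intensity $\mu$, adds to $(M,V)$ the vector
\begin{equation}\label{block}
\Big(\sqrt{T-\mu a^2}\,Z+a(N-\mu),\ \ T-\mu a^2+a^2N\Big),
\end{equation}
where $N$ is Poisson with mean $\mu$, independent of $Z$. We use two kinds: \emph{Brownian blocks}, with $a=\mu=0$, and \emph{jump blocks}, with $\mu a^2=T\omega(|a|)/16$.

To approximate a block, take $m$ i.i.d.\ steps $X=a'\epsilon+a(B-\mu/m)$. Here $\epsilon$ is a random sign, $B$ is an independent Bernoulli variable with mean $\mu/m$, and $a'$ is chosen so that $\EE X^2=T/m$. As $m\to\infty$, the pair formed by their sum and their sum of squares converges in law to \eqref{block}. For large $m$ we have $|X|\le2\sqrt{T/m}$ when $B=0$, and $|X|\le2|a|$ when $B=1$. Therefore
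\[
\frac{\EE\chi_s(X)}{\EE X^2}\le\frac{8\sqrt{T/m}}{s}+\frac{8\mu a^2}{T}\min\Big\{1,\frac{|a|}s\Big\}\le\frac{8\sqrt{T/m}}s+\frac{\omega(s)}2 .
\]
Now $1/s\le\omega(s)/s_0$ for $s\ge s_0$, and (A3) is trivial for $s\le s_0$. So (A3) holds for large $m$. For the modulus \eqref{power}, the same splitting gives $\EE|X|^{2+\rho}/\EE X^2\le o(1)+\gamma^\rho/2$, so (A2) holds too.

Each example uses a bounded number of independent blocks. The next block, or the decision to stop, depends on whether a variable of the form $M-x\sqrt{V+t}$ lies in a given interval. After stopping, all steps are zero. For each fixed succession of blocks these variables have no atoms. By the continuous mapping theorem, the probabilities computed below are thus the limits of those for the approximating martingales.

For these martingales, $\cS_n$ is the total length $\tau$ of the blocks used. Hence (A1) holds with $c_0=1$ for large $m$ provided that, for some $\eta$,
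\begin{equation}\label{check}
|\tau-1|\le\eta\qquad\text{and}\qquad\PP(\tau\ne1)<e^{-\eta/\delta^2}.
\end{equation}
We call the final event $\{M\ge x\sqrt V\}$ \emph{success}, and write its probability as $\bP(x)e^{\Lambda}$. In each step, $K$ is a sufficiently large absolute constant.

\medskip\noindent\textbf{Step 1: the term $w^2\omega_*$.}
Use a single jump block with $T=1$ and $|a|=K/w$. Then $\mu\ge w^2\omega_*/(16K^3)$ and $\mu|a|\le w/16$. Put $s=\sqrt{1-\mu a^2}$.

Let $a<0$. Success occurs if $N=0$ and $Z\ge x-\mu|a|$. By \eqref{gauss}, $\Lambda\ge-\mu+K\mu/4\ge\mu$.

Let $a>0$ and $u=x+\mu a$. Success means that $sZ\ge x\sqrt{s^2+a^2N}-aN+\mu a$. If $N\le x^2$, the Cauchy--Schwarz inequality gives $x\sqrt{s^2+a^2N}\ge s\sqrt{x^2-N}+aN$. Success then implies
\[
Z\ge\sqrt{x^2-N}+\mu a\ge u-2N/w,
\]
which has conditional probability at most $\bP(u)e^{4N}$. If $N>x^2$, then $w^2\le4N$, and \eqref{gauss} gives $\bP(u)e^{17N}\ge1$. So the probability of success is at most $\bP(u)\EE e^{17N}$. Hence $\Lambda\le-K\mu/2+e^{17}\mu\le-\mu$.

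\medskip\noindent\textbf{Step 2: the term $w\bo$.}
Let $\theta=\omega(1)$. Then $0<\theta\le\omega_*$, so $\theta$ is small. From $\omega(s)\le\min\{1,\omega_*/(ws)\}$ for $s\le1/w$, we get
\[
w\bo\le\omega_*(1+|\ln\theta|)+w\omega_* .
\]
Thus Step 1 suffices if $w^2>|\ln\theta|/4$. Assume from now on that $w^2\le|\ln\theta|/4$. Then
\begin{equation}\label{theta}
\phi(x)\ge c\,\theta^{1/8},\qquad w\bo\le w\theta(1+|\ln\theta|)\le\theta(1+|\ln\theta|)^2.
\end{equation}
Let $r_j=2^{-j}/(2Kw)$, and let $J\ge0$ be the last index with $r_J\ge\theta^{1/4}$. Since $s\omega(s)$ is nondecreasing, a change to the variable $\ln s$ shows that $\int_\theta^1\omega\le4\int_{\theta^{1/4}}^1\omega$. Also $\int_{r_{j+1}}^{r_j}\omega\le r_j\omega(r_j)$ and $\int_{r_0}^1\omega\le2K\omega_*$. Hence
\begin{equation}\label{sum}
\tfrac14\bo-C\omega_*\le\sum_{j=0}^Jr_j\omega(r_j)\le2\bo .
\end{equation}

Start with a Brownian block of length $1-r_0^2$. Continue with blocks numbered $j=0,\dots,J$, of lengths $r_j^2-r_{j+1}^2$. Finish with a Brownian block, numbered $J+1$, of length $r_{J+1}^2$. Thus $\tau=1$. Let $(M_j,V_j)$ be the state before block $j$, and put
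\[
z_j=\Big(x\sqrt{V_j+r_j^2}-M_j\Big)\Big/r_j .
\]
Then $\EE\bP(z_0)=\bP(x)$, and $\EE\bP(z_{J+1})$ is the probability of success. For $j\le J$, block $j$ is Brownian unless $z_j\in I$, in which case it is a jump block with jump size $a_j$. In the first example, $I=[-1,0]$ and $a_j=-Kr_j$. In the second, $I=[0,1]$ and $a_j=Kr_j$. The sign $\pm$ below is $+$ for the first and $-$ for the second. The intensities satisfy $\mu_j\asymp\omega(r_j)$ and $K\mu_j\le1$.

If block $j$ is Brownian, the conditional mean of $\bP(z_{j+1})$ is $\bP(z_j)$. If it is a jump block, then by considering the event $N=0$ we see that this mean is within $\mu_j$ of $\bP(z')$, where
\[
z'=\frac{x\sqrt{V_j+r_j^2-\mu_ja_j^2}-M_j+\mu_ja_j}{\sqrt{r_j^2-\mu_ja_j^2}} .
\]
In the first example the numerator is at most $r_j(z_j-K\mu_j)\le0$, so $z'\le z_j-K\mu_j$. In the second, $V_j\ge1/4$ and $xa_j\le1/2$. The numerator is then at least
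\[
r_jz_j-x\mu_ja_j^2+\mu_ja_j\ge r_j(z_j+K\mu_j/2)\ge0,
\]
so $z'\ge z_j+K\mu_j/2$. For $K\ge4/\phi(2)$ we obtain $\pm(\bP(z')-\bP(z_j))\ge2\mu_j$. Summing over $j$,
\begin{equation}\label{gain}
\pm\bP(x)(e^\Lambda-1)\ge\sum_{j=0}^J\mu_j\PP(z_j\in I).
\end{equation}

Let $M_j^0$ be the value of $M_j$ obtained from the same normal variables when all blocks are Brownian. It is centered normal with variance $1-r_j^2$. By \eqref{block} and \eqref{sum},
\[
\EE|M_j-M_j^0|+\EE|V_j+r_j^2-1|\le C\sum_{i}\mu_ir_i\le C\bo .
\]
Hence $\EE|r_jz_j-(x-M_j^0)|\le Cw\bo$. Since $wr_j\le1/2$, the variable $(x-M_j^0)/r_j$ lies in the middle half of $I$ with probability at least $cr_j\phi(x)$. By Markov's inequality, \eqref{theta} and $r_j\ge\theta^{1/4}$,
\[
\PP(z_j\in I)\ge cr_j\phi(x)-Cw\bo/r_j\ge\tfrac12cr_j\phi(x).
\]
Now \eqref{gain}, \eqref{sum} and $w\bo\le1$ give $\pm\Lambda\ge cw\bo-Cw\omega_*$. For either sign, this example or the one from Step 1 therefore has $\pm\Lambda\ge cR_\omega$.

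\medskip\noindent\textbf{Step 3: the term $\min\{D,1\}$.}
In Steps 3 and 4 all blocks are Brownian. Thus $(M,V)=(B_\tau,\tau)$ for a Brownian motion $(B_t)$. Let $h=\min\{D/2,1\}/w$. Let $A=[x-h,x)$ in the first example and $A=[x,x+h]$ in the second. Put $\tau=1+h^2$ if $B_1\in A$, and $\tau=1$ otherwise.

Since $wh\le1$, the probability $\PP(B_1\in A)$ lies between $h\phi(x)/e$ and $eh\phi(x)$. For small $\delta$,
\[
eh\phi(x)\le\delta\sqrt{x^2+|\ln\delta|}\,e^{-x^2/2}<\delta^{1/4}e^{-x^2/4}\le e^{-h^2/\delta^2},
\]
so \eqref{check} holds. We have $x\le x\sqrt{1+h^2}\le x+h$. Given $B_1\in A$, the extra block therefore reverses the outcome with probability at least $\bP(2)$. Hence $\pm\Lambda\ge cwh\ge c\min\{D,1\}$.

\medskip\noindent\textbf{Step 4: large $D$.}
It remains to attain $-D^2$ and $\ln(1+D)$ when $D$ exceeds a large absolute constant. Then $D\asymp x^2\delta$, and $x$ is large. Let $\eta=x^2\delta^2/4\le1/2$ and $A_t=\{B_t\ge x\sqrt t\}$. For $1/2\le s<t\le2$, adding the two standardized variables gives
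\begin{equation}\label{pair}
\PP(A_s\cap A_t)\le\bP\bigg(x\sqrt{\frac2{1+\sqrt{s/t}}}\bigg)\le\bP(x)\,e^{-cx^2(t-s)} .
\end{equation}

First put $\tau=1+\eta$ on $A_1$, and $\tau=1$ otherwise. Condition \eqref{check} holds because $\bP(x)<e^{-x^2/4}$. Success is the event $A_1\cap A_{1+\eta}$. So $\Lambda\le-cx^2\eta\le-cD^2$.

Next let $t_k=1-kK/x^2$ for $1\le k\le q:=\lfloor x^2\eta/K\rfloor$. Let $\tau$ be the earliest of these times $t$ at which $A_t$ occurs, and let $\tau=1$ if there is none. Then $\PP(\tau\ne1)\le x^2\bP(x)<e^{-x^2/4}$, so \eqref{check} holds. By Bonferroni's inequality and \eqref{pair},
\[
e^\Lambda\ge q\Big(1-\sum_{d\ge1}e^{-cKd}\Big)\ge q/2\ge cD^2\ge1+D .
\]
This proves Theorem \ref{th:opt} and completes the proof of Theorem \ref{th:ext}(i).

\medskip\noindent\textbf{Step 5: condition (A4).}
The Lyapunov sum of an approximate Brownian block tends to $0$, so Steps 3 and 4 apply under (A4). To attain $w\kappa$, let $r=\kappa/2$. Run a Brownian block of length $1-r^2$, and put $z=(x-M)/r$. If $\pm z\in[1/2,3/4]$, finish with the single step $r\epsilon$, where $\epsilon$ is a random sign. Otherwise finish with a Brownian block of length $r^2$.

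The final value of $V$ is $1$, and the Lyapunov sum is at most $r^{2+\rho}+o(1)$. The single step changes the conditional probability of success from $\bP(z)$ to $1/2$, and it is used with probability at least $cr\phi(x)$. Hence $\pm\Lambda\ge cw\kappa$. This completes the proof of Theorem \ref{th:ext}. \qed

\section{Proof of Theorem \ref{th:bpre}}\label{sec:bpre}

We use the same martingale as \cite{FS23}. Let $\mathcal G_k=\sigma(Z_0,\dots,Z_k)$ and $\xi_k=Z_{k+1}/Z_k-m$. Put $v_1=\operatorname{Var}(m_0)$ and $v_2=\EE(Z_1-m_0)^2$. Given $\mathcal G_k$, the ratio $Z_{k+1}/Z_k$ is an average of $Z_k$ variables distributed as $Z_1$, which are independent given the environment. Therefore
\[
\EE[\xi_k|\mathcal G_k]=0,\qquad \EE[\xi_k^2|\mathcal G_k]=v_1+v_2/Z_k,\qquad \EE[|\xi_k|^{2+\rho}|\mathcal G_k]\le\EE|Z_1-m|^{2+\rho}.
\]
So the variables $X_i=\xi_{n_0+i-1}/\sqrt{nv_1}$ satisfy (A2) with $\gamma=C/\sqrt n$. Moreover,
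\[
0\le\cS_n-1\le\frac{v_2\,\Sigma}{nv_1},\qquad\text{where }\ \Sigma=\sum_{k\ge0}Z_k^{-1}.
\]

Let $q=\EE Z_1^{-1}$. Since $Z_1\ge1$ and $v_1>0$, we have $q<1$. Convexity of $u\mapsto1/u$ gives $\EE[Z_{k+1}^{-1}|\mathcal G_k]\le q/Z_k$, and hence $\EE[\sum_{j\ge k}Z_j^{-1}|\mathcal G_k]\le(1-q)^{-1}$. By successive conditioning, for each integer $p\ge1$,
\[
\EE\Sigma^p\le p!\sum_{k_1\le\dots\le k_p}\EE\big[Z_{k_1}^{-1}\cdots Z_{k_p}^{-1}\big]\le p!\,(1-q)^{-p}.
\]
Thus $\EE e^{(1-q)\Sigma/2}\le2$, and (A1) holds with $c_0=2$ and $\delta=C/\sqrt n$. For $w\le c\sqrt n$,
\[
D+D^2\le C\Big(\frac{w^2}{\sqrt n}+w\sqrt{\frac{\ln n}n}+\frac{w^4}n+\frac{w^2\ln n}n\Big)\le CR .
\]
The theorem now follows from Corollary \ref{cor:t}. \qed

\begin{thebibliography}{99}

\bibitem{B82} E. Bolthausen, Exact convergence rates in some martingale central limit theorems, \emph{Ann. Probab.} 10 (1982), 672--688.

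\bibitem{Cr38} H. Cram\'er, Sur un nouveau th\'eor\`eme-limite de la th\'eorie des probabilit\'es, \emph{Actualit\'es Sci. Indust.} 736 (1938), 5--23.

\bibitem{F19} X. Fan, Exact rates of convergence in some martingale central limit theorems, \emph{J. Math. Anal. Appl.} 469 (2019), 1028--1044.

\bibitem{FGLS19} X. Fan, I. Grama, Q. Liu and Q.-M. Shao, Self-normalized Cram\'er type moderate deviations for martingales, \emph{Bernoulli} 25 (2019), 2793--2823; arXiv:1712.04756.

\bibitem{FS23} X. Fan and Q.-M. Shao, Self-normalized Cram\'er type moderate deviations for martingales and applications, arXiv:2309.05266 (2023). All statements quoted here refer to this arXiv version.

\bibitem{FKS26} X. Fang, Y. Koike and Z.-Y. Su, Martingale central limit theorems in $p$-Wasserstein distance, arXiv:2609.11557 (2026).

\bibitem{GH00} I. Grama and E. Haeusler, Large deviations for martingales via Cram\'er's method, \emph{Stochastic Process. Appl.} 85 (2000), 279--293.

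\bibitem{JSW03} B.-Y. Jing, Q.-M. Shao and Q. Wang, Self-normalized Cram\'er-type large deviations for independent random variables, \emph{Ann. Probab.} 31 (2003), 2167--2215.

\bibitem{J26} M. Jirak, Optimal self-normalized Cram\'er-type moderate deviation principles, improved optimal transport and weak dependence, arXiv:2612.11846 (2026).

\bibitem{M13} J.-C. Mourrat, On the rate of convergence in the martingale central limit theorem, \emph{Bernoulli} 19 (2013), 633--645.

\bibitem{S99} Q.-M. Shao, A Cram\'er type large deviation result for Student's $t$-statistic, \emph{J. Theoret. Probab.} 12 (1999), 385--398.

\end{thebibliography}

\end{document}
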